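\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{tl1}{Technical Lemma 1}
\newtheorem*{tl2}{Technical Lemma 2}
\newtheorem*{tl3}{Technical Lemma 3}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Stability thresholds of Fano threefolds of rank $2$ and degree $28$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{We work over the field of complex numbers.}

\begin{document}

\begin{abstract}
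Malbon has found all K-polystable smooth Fano threefolds of Picard rank 2 and degree 28. We compute the exact stability threshold of every smooth threefold in this family, for every ample polarisation. For all K-stable members the anti-canonical threshold is $\frac{336}{305}$, and it is attained precisely along eight lines. As an application, these members carry constant scalar curvature K\"ahler metrics in an explicit range of K\"ahler classes.
\end{abstract}

\maketitle

\section{Introduction}

The K-stability of a Fano manifold $X$ is governed by a single number. For an ample class $L$ and a prime divisor $F$ over $X$, let $A_X(F)$ be the log discrepancy, and put
$$
S_L(F)=\frac{1}{\vol(L)}\int_0^\infty\vol(L-tF)\,dt,\qquad \delta(X;L)=\inf_F\frac{A_X(F)}{S_L(F)}.
$$
The local threshold $\delta_P(X;L)$ is the same infimum over the divisors whose centre contains $P$. We omit $L$ from the thresholds when $L=-K_X$. Then $X$ is K-semistable if and only if $\delta(X)\geqslant1$, and K-stable if and only if $\delta(X)>1$, see \cite{FO,BJ,LXZ}. Exact thresholds have been found for many del Pezzo surfaces \cite{AZ,Book,Denisova}. For K-stable threefolds, usually only lower bounds are available.

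We consider the Mori--Mukai family 2.21. Its members are the blow-ups $\pi\colon X\to Q$ of a smooth quadric $Q\subset\P^4$ along a rational normal quartic $C_4$. The group $\mathrm{SL}_2(\C)$ acts on the space $\P^5$ of quadrics through $C_4$. The following theorem settled a conjecture from \cite[\S~7.3]{Book}.

\begin{theorem}[Malbon \cite{Malbon}]
\label{theorem:Malbon}
If $\mathrm{Aut}(Q,C_4)$ has a subgroup $G\cong\Z_2\times\Z_2$, then $X$ is K-polystable. Consequently, K-polystability of $X$ is equivalent to GIT-polystability of $Q$.
\end{theorem}

\begin{remark}
Members with infinite automorphism group were treated earlier in \cite[\S~5.9]{Book}, and all automorphism groups are found in \cite{MalbonAut}. The proof of Theorem~\ref{theorem:Malbon} gives $\delta_P(X)\geqslant\frac{112}{111}$ away from the exceptional surfaces $E$ and $E'$ recalled below, and the bound $\frac{112}{99}$ along their horizontal curves. Points and fibres of these surfaces are not estimated there, since they are not $G$-invariant. We will see that the threshold is attained exactly at such centres. To our knowledge, $\delta(X)$ was not known for any K-stable member of the family.
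\end{remark}

\begin{remark}
\label{remark:link}
Let $H=\pi^*\mathcal{O}_Q(1)$, let $E$ be the $\pi$-exceptional surface, and put $H'=2H-E$. By \cite[\S~3]{Malbon}, the system $|H'|$ gives a morphism $\pi'\colon X\to Q'$ which is again the blow-up of a smooth quadric along a rational normal quartic. It contracts the strict transforms of the secant and tangent lines of $C_4$ that lie in $Q$. Its exceptional surface $E'\sim2H'-H$ is the strict transform of the intersection of $Q$ with the secant variety of $C_4$. So every statement about $(\pi,H,E)$ has a \emph{mirror} statement about $(\pi',H',E')$. We have $-K_X\sim H+H'$, and the ample classes are $L=aH+bH'$ with $a,b>0$.
\end{remark}

Let $\Gamma=E\cap E'$, taken as a scheme. Call a fibre $\f=\pi^{-1}(p)\subset E$ \emph{special} if the tangent line to $C_4$ at $p$ lies in $Q$, and define special fibres in $E'$ by the mirror condition. For a special fibre $\f\subset E$, let $F_{\f}$ be the exceptional divisor of the $(1,2)$-weighted blow-up of $\f$ in which the equation of $E$ has weight $2$. By Lemma~\ref{lemma:special}, special fibres always exist, and $\Gamma$ is smooth exactly when $Q$ is GIT-stable. Set
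$$
\gamma(aH+bH')=\gamma(bH+aH')=\frac{24(a^3+6a^2b+6ab^2+b^3)}{13a^4+88a^3b+132a^2b^2+64ab^3+8b^4}\qquad\text{for }a\geqslant b>0.
$$

\begin{maintheorem*}
Let $X$ be any smooth Fano threefold in family 2.21, and let $L=aH+bH'$ be any ample class. Then
$$
\delta(X;L)=\begin{cases}\gamma(L)&\text{if $Q$ is GIT-stable},\\[1mm] \min\big\{\gamma(L),\frac{2}{a+b}\big\}&\text{otherwise}.\end{cases}
$$
More precisely, the following hold.
\begin{enumerate}
\item If the centre of a prime divisor $F$ over $X$ is not a singular point of $\Gamma$, then $A_X(F)\geqslant\gamma(L)S_L(F)$. When $a\geqslant b$, equality holds for $F=F_{\f}$, where $\f\subset E$ is any special fibre.
\item If $P$ is a singular point of $\Gamma$, then $\delta_P(X;L)=\min\{\gamma(L),\frac{2}{a+b}\}$.
\end{enumerate}
\end{maintheorem*}

\begin{corollary}
\label{corollary:anticanonical}
If $Q$ is GIT-stable, then $\delta(X)=\frac{336}{305}$, and $\delta_P(X)=\frac{336}{305}$ if and only if $P$ lies on one of the eight special fibres. If $Q$ is not GIT-stable, then $\delta(X)=1$.
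\end{corollary}

The group $G$ in Theorem~\ref{theorem:Malbon} fixes no point of $C_4$, and hence no point of $\Gamma$. So part (1) gives $A_X(F)\geqslant\frac{336}{305}S_{-K_X}(F)$ for all $G$-invariant divisors $F$, which sharpens the inequality behind Theorem~\ref{theorem:Malbon}. We do not use that theorem in our proof. We also obtain canonical metrics in classes other than $c_1(X)$.

\begin{corollary}
\label{corollary:cscK}
If $Q$ is GIT-stable and $\frac{11}{12}\leqslant\frac ab\leqslant\frac{12}{11}$, then the class $aH+bH'$ contains a K\"ahler metric of constant scalar curvature.
\end{corollary}

The paper is arranged as follows. Section~\ref{section:tools} collects the general tools, and Section~\ref{section:properties} describes the special fibres. In Section~\ref{section:technical} we prove three results, in which $a$ and $b$ are positive integers.

\begin{tl1}
If $P\notin E\cup E'$, then $\delta_P(X;L)>\gamma(L)$.
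\end{tl1}

\begin{tl2}
If $P\in E\cup E'$ is not a singular point of $\Gamma$, then $\delta_P(X;L)\geqslant\gamma(L)$, with strict inequality if $P$ lies on no special fibre. If $a\geqslant b$ and $\f\subset E$ is special, then $A_X(F_{\f})=\gamma(L)S_L(F_{\f})$.
\end{tl2}

\begin{tl3}
If the centre of $F$ is a curve in $\mathrm{Sing}(\Gamma)$, then $A_X(F)>\gamma(L)S_L(F)$.
\end{tl3}

The Main Theorem and its corollaries are deduced in Section~\ref{section:proof}. The elementary integrals are evaluated in the Appendix.

\section{Abban--Zhuang theory \& initial degenerations}
\label{section:tools}

We combine two known ideas. The first is the use of bases compatible with two filtrations, due to Abban and Zhuang \cite{AZ}. The second is the passage to initial forms, used by Blum and Jonsson for toric varieties \cite{BJ}. For related convex-geometric estimates, see \cite{CFST}.

From now on $a,b$ are positive integers, $n=a+b$, and $V=L^3=2(a^3+6a^2b+6ab^2+b^3)$. We write $t_+=\max\{t,0\}$ and
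$$
[m_0,m_1,m_2,m_3,m_4]=m_0a^4+m_1a^3b+m_2a^2b^2+m_3ab^3+m_4b^4.
$$
A star denotes the interchange of $a$ and $b$. Put
$$
\Theta=\tfrac13[13,88,132,64,8],\qquad\theta=\max\{\Theta,\Theta^*\}.
$$
Then $\theta=\Theta$ for $a\geqslant b$, and $\gamma(L)=4V/\theta$. We say that a quartic form $q$ \emph{passes the test} if the partial sums $m_0,\,m_0+m_1,\ldots$ of its coefficients are at most
$$
\tfrac{13}{3},\quad\tfrac{101}{3},\quad\tfrac{233}{3},\quad99,\quad\tfrac{305}{3},
$$
the last inequality being strict. By Abel summation, we then have $q<\theta$ for $a\geqslant b$. We call $q$ \emph{small} if both $q$ and $q^*$ pass the test. In this case $q<\theta$ for all $a,b$.

For a germ of an effective $\mathbb{Q}$-divisor $D$ at $0\in\C^3$, put
$$
\mu(D)=\frac1{\mathrm{lct}_0(D)}=\sup_v\frac{v(D)}{A(v)},
$$
where $v$ runs over the divisorial valuations whose centre contains $0$. The function $\mu$ is subadditive, and $\mu(D)\leqslant\mathrm{mult}_0(D)$. We write $\mu_q$ for the same invariant at another point $q$.

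A \emph{series} $W$ consists, for each $m\geqslant1$, of finitely many finite-dimensional spaces of germs of functions, called its \emph{pieces}. We require that their total dimension is $Vm^3/6+o(m^3)$, and that their non-zero elements have multiplicity $O(m)$. A \emph{basis divisor} is a divisor $D=24m^{-4}\sum\{s=0\}$, where $s$ runs through a basis of each piece. Set
$$
W(v)=\limsup_{m}\max_D v(D),\qquad \mu(W)=\limsup_m\sup_D\mu(D).
$$
The maximum of $v(D)$ is attained by any bases compatible with the filtration defined by $v$. Recall that two filtrations of a vector space always have a common compatible basis \cite[\S~3]{AZ}.

At a point $P\in X$, the spaces $H^0(X,mL)$ form a series $W_P$. By \cite[Corollary 3.6]{BJ}, we have $W_P(v)=4VS_L(v)$, and
\begin{equation}
\label{eq:BJ}
v(D)\leqslant(1+o(1))\,4VS_L(v)\quad\text{uniformly in $v$ and $D$}.
\end{equation}
In particular, $\delta_P(X;L)\geqslant4V/\mu(W_P)$. Our task is therefore to compare $\mu(W_P)$ with $\theta$.

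Fix coordinates $y_1,y_2,y_3$ and weights $w\in\Z_{\geqslant0}^3$. Let $v_w$ be the monomial valuation, so that $A(v_w)=|w|=w_1+w_2+w_3$. The \emph{initial form} of a germ is its part of lowest weight. The initial forms of the elements of a piece span a graded space of the same dimension, and the homogeneous components of these spaces form a series $\mathrm{in}_w(W)$. We say that $W$ \emph{degenerates} to a series $W'$ if $W'$ is obtained by replacing each piece of $\mathrm{in}_w(W)$ with a subspace.

\begin{lemma}
\label{lemma:degeneration}
In this situation $\mu(W)\leqslant\mu(W')$, $W(v_w)=W'(v_w)$, and $W(\ord_{y_i})\leqslant W'(\ord_{y_i})$.
\end{lemma}

\begin{proof}
By lifting bases of $W'$, we get subspaces of the pieces of $W$ of total codimension $o(m^3)$. Given $v$, choose bases compatible with $v$ and with these subspaces. Each of the $o(m^3)$ remaining elements has $v(s)\leqslant A(v)O(m)$. So we may assume that $W'=\mathrm{in}_w(W)$. Now choose bases compatible with $v$ and $v_w$, and let $D$ be their divisor. Their initial forms give a basis divisor $D'$ of $W'$. The family $t^{-v_w(s)}s(t^{w_1}y_1,t^{w_2}y_2,t^{w_3}y_3)$ degenerates $D$ isotrivially to $D'$, so $\mu(D)\leqslant\mu(D')$ by the semicontinuity of log canonical thresholds \cite{DK}. Moreover, $v_w(D)=v_w(D')$ and $\ord_{y_i}(D)\leqslant\ord_{y_i}(D')$.
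\end{proof}

Taking initial forms for three independent weights in turn leaves a monomial. We call its exponent $\nu(s)=(i,j,k)$ the \emph{leading exponent} of $s$. The number of values of $\nu$ on a piece equals the dimension of the piece. For a continuous function $\varphi$, put
$$
\av{\varphi}=\lim_m24m^{-3}\sum\varphi(\nu/m),
$$
summing over all pieces and all values of $\nu$. Bases compatible with $v$ and $\nu$ show the following two facts.
\begin{itemize}
\item If $v(s)\leqslant m\varphi(\nu(s)/m)$ on every piece, then $v(D)\leqslant\av{\varphi}+o(1)$, where the error is independent of $v$ and $D$.
\item As in Lemma~\ref{lemma:degeneration}, we have $\mu(D)\leqslant\max\{\av i,\av j,\av k\}+o(1)$.
\end{itemize}
We will omit the terms $o(1)$, and divide all exponents and degrees by $m$ without further comment.

For spaces of polynomials $U$ and $U'$, given by lists of generators, we write $(U\,|\,U')$ for the spaces $U^{am}U'^{bm}$, split into homogeneous components for the weights in use. Their leading exponents form a graded semigroup. If it generates the full lattice, as it will below, these exponents equidistribute in the associated Okounkov body $\Delta$ \cite[Th\'eor\`eme 1.12]{Boucksom}, so that $\av\varphi=24\int_\Delta\varphi$. Our spaces $U$ and $U'$ will consist of iterated initial forms of sections of $H$ and $H'$, which forces $\vol(\Delta)\leqslant V/6$. Thus, once we find a region of volume $V/6$ in $\Delta$, we know both $\Delta$ and that $W_P$ degenerates to $(U\,|\,U')$, possibly in several steps.

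\begin{lemma}
\label{lemma:binomial}
Let $M_1,M_2$ be coprime non-constant monomials such that the character $\chi=M_1/M_2$ is primitive. Let
$$
D=\sum_id_i\{y_i=0\}+\sum_{\lambda\in\C^*}h_\lambda\{M_1=\lambda M_2\}
$$
be an effective divisor. Then $\mu(D)$ is at most the largest of the numbers $d_i$, $h_\lambda$ and $v_w(D)/|w|$, where $w$ spans an extremal ray of the cone $\{w\geqslant0\mid v_w(\chi)=0\}$.
\end{lemma}

\begin{proof}
Divide the positive octant by the plane $v_w(\chi)=0$, and take a regular refinement. On the resulting toric variety, $\chi$ is a morphism to $\P^1$ which is a product over $\C^*$. So we have a log resolution of $D$ with toric exceptional divisors. The function $w\mapsto v_w(D)$ is linear on both halves of the octant, so it suffices to check their extremal rays.
\end{proof}

This lemma applies to all basis divisors of a series whose pieces are homogeneous for every $w$ with $v_w(\chi)=0$.

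\begin{lemma}
\label{lemma:cone}
If $D$ is defined by $w$-homogeneous polynomials, then $\mu(D)\leqslant\max\{v_w(D)/|w|,\sup_q\mu_q(D)\}$. Here $q\neq0$ runs over the points whose coordinates of weight zero vanish.
\end{lemma}

\begin{proof}
The weighted blow-up is covered by quotients of $\C\times\{y_i=1\}$, where $w_i>0$, by cyclic groups. On such a chart the log pull-back of $cD$ is the sum of $(1-|w|+cv_w(D))\big(\{0\}\times\{y_i=1\}\big)$ and $\C\times cD|_{\{y_i=1\}}$. This sum is log canonical if both summands are. By homogeneity, $D$ is locally a product over the slice $\{y_i=1\}$, and the claim follows.
\end{proof}

\section{Special fibres on threefolds of rank $2$ and degree $28$}
\label{section:properties}

Fix $p\in C_4$, and let $\f=\pi^{-1}(p)$. Choose affine coordinates in which $p=0$ and $C_4=\{(s,s^2,s^3,s^4)\}$. Then $Q=\{c_1q_1+\cdots+c_6q_6=0\}$, where
\begin{align*}
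q_1&=x_2-x_1^2,& q_2&=x_3-x_1x_2,& q_3&=x_4-x_2^2,\\
q_4&=x_1x_3-x_2^2,& q_5&=x_1x_4-x_2x_3,& q_6&=x_2x_4-x_3^2.
\end{align*}
The tangent space $T_pQ$ is given by $\ell=c_1x_2+c_2x_3+c_3x_4=0$. Since $Q$ is smooth, the quadratic part of its equation is non-degenerate on $T_pQ$. If $e$ is a local equation of $E$, then the sections of $H$ are spanned by $1,x_1,\ldots,x_4$, and those of $H'$ by the functions $q_i/e$.

For $P\in E$, let $\eps(P)$ be the local intersection number at $P$ of $E'$ with the fibre of $\pi$ through $P$. Define $\eps'(P)$ for $P\in E'$ by the mirror rule, and put $\eps'(P)=0$ for $P\notin E'$.

\begin{lemma}
\label{lemma:special}
The following hold.
\begin{enumerate}
\item The scheme $\f\cap E'$ has length two. It is non-reduced if and only if $c_2^2=4c_1c_3$.
\item The fibre $\f$ is special if and only if $c_1=0$, and if and only if $\eps'(P)=2$ for some $P\in\f$.
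\item A point $P\in\Gamma$ is singular if and only if $\eps(P)=\eps'(P)=2$. So $\f$ meets $\mathrm{Sing}(\Gamma)$ if and only if $c_1=c_2=0$.
\item The surface $E$ contains a special fibre. The quadric $Q$ is GIT-stable if and only if $\Gamma$ is smooth, and then $E$ contains exactly four special fibres.
\end{enumerate}
\end{lemma}

\begin{proof}
The secant variety of $C_4$ is $\{q_1q_3=q_2^2\}$. Hence $\f\cap E'$ is the intersection of the line $\ell=0$ with the conic $q_6=0$ in the plane with coordinates $[x_2:x_3:x_4]$. This gives (1).

The tangent line at $p$ is the $x_1$-axis, which lies in $Q$ exactly when $c_1=0$. A fibre of $\pi'$ meets $E$ doubly at a point of $\f$ exactly when it is the strict transform of this line. This gives (2).

The two fibres through $P\in\Gamma$ have different tangent directions, because $\pi$ contracts one and embeds the other. So $T_PE=T_PE'$ if and only if both fibres are tangent to both surfaces. This gives (3).

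Evaluating the quadratic form of $Q$ on the vector $(0,1,2s,3s^2,4s^3)$ gives a binary quartic $-c_1-2c_2s+O(s^2)$, whose zeros correspond to the special fibres. By (3), it has four simple zeros if and only if $\Gamma$ is smooth. Finally, the weights of $q_1,\ldots,q_6$ for the diagonal torus of $\mathrm{SL}_2(\C)$ are proportional to $-2,-1,0,0,1,2$. By the Hilbert--Mumford criterion, $Q$ fails to be stable exactly when $c_1=c_2=0$ for some $p$.
\end{proof}

\section{Proof of the Technical Lemmas}
\label{section:technical}

\subsection*{Points outside the exceptional surfaces}

\begin{proof}[Proof of Technical Lemma 1]
We may assume that $a\geqslant b$. Both $\pi$ and $\pi'$ are isomorphisms near $P$. So, for the weights $(1,1,1)$, the initial forms of the sections of $H$ and $H'$ are $(1,x,y,z,T\,|\,1,x,y,z,T')$. Here $T$ and $T'$ are non-degenerate quadratic forms, which come from the tangent hyperplanes to $Q$ and $Q'$.

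These forms are not proportional. Otherwise, the quadric section of $Q$ that gives $T'$ would meet every line in $Q$ through $\pi(P)$ with multiplicity at least $3$. It would then contain all these lines, and so be a union of two hyperplane sections. This is impossible, as it contains $C_4$. Hence we may assume that $T=y^2-xz$ and $T'(1,0,0)\neq0$.

For $0\leqslant t\leqslant2n$, put
$$
\alpha=(t-a-2b)_+,\quad\beta=(t-2a-b)_+,\quad d=t-2\alpha-2\beta,\quad r=(t-n)_+-\alpha-\beta.
$$
Since $\alpha+r\leqslant a$, $\beta+r\leqslant b$ and $\alpha+\beta+d-r\leqslant n$, the piece of degree $t$ contains
\begin{equation}
\label{eq:open}
T^\alpha T'^\beta\cdot(T,T')^r\cdot\C[x,y,z]_{d-2r},
\end{equation}
where $(T,T')$ denotes the linear span. For the weights $(0,1,2)$, the product of the last two factors degenerates to a space containing $(T,x^2)^r\C[x,y,z]_{d-2r}$. Choose $\nu$ so that $y^2$ is the leading term of $T$. Then the leading exponents of this space fill the trapezium $\{i,j,k\geqslant0,\ i+j+k=d,\ i+j\geqslant2r\}$. We have $3\int_0^{2n}(d^2-4r^2)dt=V$, so the spaces \eqref{eq:open} form a series. Integration over the trapezia gives
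\begin{gather*}
\av k\leqslant\av i=\av j=4\int_0^{2n}(d^3-8r^3)\,dt=[2,16,48,32,-6]=:\eta,\\
\av\alpha=12\int_0^{2n}\alpha(d^2-4r^2)\,dt=[1,8,0,-8,4],\qquad\av\beta=5b^4.
\end{gather*}

The cone $\{T'=0\}$ is log canonical. So by subadditivity we can remove the factor $T'^\beta$ from \eqref{eq:open}, at the cost of adding $\av\beta$ to our bound. We degenerate what is left by $(0,1,2)$, and apply Lemma~\ref{lemma:binomial} with $\chi=y^2/xz$. We have $d_i\leqslant\eta$ and $h_\lambda\leqslant\frac12\eta+\av\alpha$. The rays $(0,1,2)$ and $(2,1,0)$ give at most $\eta+\frac23\av\alpha$. Therefore
$$
\mu(W_P)\leqslant\max\big\{[2,16,24,8,6],\ \tfrac13[8,64,144,80,5]\big\},
$$
and both forms pass the test.
\end{proof}

\subsection*{Non-special fibres}
In the next two lemmas we allow both $a\geqslant b$ and $a\leqslant b$. Put
$$
p_0=[2,16,36,24,3],\qquad p_1=[2,16,42,32,5],\qquad p_2=[2,16,48,40,7].
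$$
Note that $p_0$ is small, and $p_1$ passes the test.

\begin{lemma}
\label{lemma:non-special}
Let $P$ lie on a non-special fibre $\f\subset E$, and let $\eps=\eps(P)$. Then $\mu(W_P)$ is at most the maximum of $p_\eps$, $\Theta^*$ and finitely many small forms. The term $\Theta^*$ can be omitted unless $P$ lies on a special fibre in $E'$.
\end{lemma}

\begin{proof}
The forms $q_4,q_5,q_6$ define the twisted cubic $\{[1:s:s^2:s^3]\}\subset\P^3$. The plane $\Pi=\{\ell=0\}$ meets it in $s(c_1+c_2s+c_3s^2)=0$. Since $c_1\neq0$, this is the disjoint union of the point $o=[1:0:0:0]$ and a scheme $Z$ of length two, and this union spans $\Pi$. Let $x$ be a linear form which vanishes on $Z$ but not at $o$. Choose local generators $e$ and $eu$ of the ideal of $C_4\subset Q$ in the span of $q_1,q_2,q_3$, so that $(x,e,u)$ are local coordinates on $X$ at $P$. The linear parts of $x,e,eu$ are coordinates on $\Pi$, in which $o=[1:0:0]$.

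The form $q_6$ restricts to $\Pi$ as $e^2g(u)$, where $\deg g\leqslant2$ and $\ord_0(g)=\eps$. The restrictions of $q_4,q_5,q_6$ are linearly independent and vanish on $o\cup Z$. So they have the same span as $xe$, $xeu$, $e^2g$. On $Q$, the function $\ell$ equals a quadratic form whose restriction $T$ to $\Pi$ is non-degenerate, and vanishes on $Z$ but not at $o$. After rescaling $T$ and $g$, the initial forms for the weights $(1,1,0)$ are thus
$$
(1,x,e,eu,T\,|\,1,u,x,xu,eg),\qquad T=x^2+xe(\alpha+\beta u)+e^2g(u),
$$
where $\alpha,\beta\in\C$.

For $0\leqslant t\leqslant n+a$, put $d=\min\{t,2n-t\}$ and $r=\min\{(t-a)_+,b\}$. The piece of weight $t$ contains the functions
\begin{equation}
\label{eq:fibre}
T^{(t-n)_+}\cdot x^ie^jg^\rho u^l,\qquad i+j=d,\quad\rho=(r-i)_+,\quad0\leqslant l\leqslant b+j-2\rho.
\end{equation}
To see this, take $\rho$ factors $eg$, $r-\rho$ factors from $\{x,xu\}$ and $b-r$ factors from $\{1,u\}$. Then take $j-\rho$ factors from $\{e,eu\}$, $i-r+\rho$ factors $x$ and $(t-n)_+$ factors $T$, which makes at most $a$ further factors.

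By the Appendix, the functions \eqref{eq:fibre} span a series. Its basis divisors have the form $D_0+\kappa\{T=0\}$, where $\kappa=[1,8,6,0,0]$, and $D_0$ is a basis divisor of the series $M$ obtained by omitting the power of $T$. The leading exponents of $M$ are $(i,j,k)$ with $k=\eps\rho+l$, and
\begin{equation}
\label{eq:fibre-moments}
\av i=p_0,\qquad\av j=[4,24,36,16,2],\qquad\av k=p_\eps.
\end{equation}
For $w=(1,1,0)$ we get $v_w(D)/|w|=[4,28,42,20,\frac52]$. This form is small, and so are $\av j$ and $p_0+\kappa=[3,24,42,24,3]$. There are three cases.

\smallskip\noindent\textbf{Case 1.} \emph{The form $T(x,e,0)$ has distinct roots.}
For the weights $(0,0,1)$, the series $M$ degenerates to one spanned by monomials, and $T$ degenerates to $(x-\lambda_1e)(x-\lambda_2e)$. We apply Lemma~\ref{lemma:binomial} with $\chi=x/e$, choosing $\nu$ to pick the highest power of $x$. The coefficient of each plane $x=\lambda e$, including $\lambda=0$, is at most $p_0+\kappa$. Those of $e=0$ and $u=0$ are at most $\av j$ and $p_\eps$. The rays are $(1,1,0)$ and $(0,0,1)$, which we have already considered.

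\smallskip\noindent\textbf{Case 2.} \emph{There is a double root, and $\eps=0$.}
We apply Lemma~\ref{lemma:cone} with $w=(1,1,0)$. At $q=(1,0,0)$ we have $T\neq0$, and the leading exponents in $e,u$ give $\mu_q(D)\leqslant\max\{\av j,p_0\}$. At $q=(\lambda,1,0)$ we set $e=1$, and take initial forms of $M$ first in $u$ and then in $x-\lambda$. The first step gives spaces spanned by monomials. A space spanned by $N$ distinct powers of $x$ has vanishing orders $0,1,\ldots,N-1$ at any $\lambda\neq0$, and their sum is at most the sum of the exponents. Hence $\mu_q(D_0)\leqslant p_0$, uniformly in $\lambda$. The conic $T=0$ is smooth, so $\mu_q(D)\leqslant p_0+\kappa$.

\smallskip\noindent\textbf{Case 3.} \emph{There is a double root, and $\eps\geqslant1$.}
Then $\alpha=0$, and $\eps=1$ because $T$ is non-degenerate. After rescaling $u$, the weights $(1,0,2)$ give the series
$$
W_0=(1,x,e,eu,x^2+e^2u\,|\,1,u,x,xu,eu).
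$$
We apply Lemma~\ref{lemma:binomial} with $\chi=x^2/e^2u$. The coefficients $d_i$ are bounded by \eqref{eq:fibre-moments}, and $h_\lambda\leqslant\frac12p_0+\kappa$. The rays are $(1,1,0)$ and $(1,0,2)$, and the second gives $\frac13(p_0+2p_1+2\kappa)=\Theta^*$. This is the required bound. In particular,
\begin{equation}
\label{eq:W0}
\mu(W_0)\leqslant\max\{\theta,p_1\}.
\end{equation}

It remains to show that, in Case 3, the fibre $\f'$ of $\pi'$ through $P$ is special. The line $\pi(\f')$ joins $p$ to another point $p'\in C_4$, and its direction is $[0:1:0]\in\Pi$. The equality $\alpha=0$ says that this direction is orthogonal to $o$. That is, the hyperplane $T_{p'}Q$ contains the tangent line to $C_4$ at $p$, so it cuts out $2p'+2p$ on $C_4$. By Lemma~\ref{lemma:special}(1) applied at $p'$, we have $\eps=2$ at the point of $\f'$ over $p'$. So $\f'$ is special by the mirror of Lemma~\ref{lemma:special}(2).
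\end{proof}

\subsection*{Special fibres}

\begin{lemma}
\label{lemma:special-bound}
Let $\f\subset E$ be special. Then $4VS_L(F_{\f})=3\Theta$ and $4VS_L(E)<\theta$. If $P\in\f$ is not a singular point of $\Gamma$, then
$$
\mu(W_P)\leqslant\begin{cases}\max\{\theta,p_1\}&\text{if }\eps'(P)=2,\\ \theta&\text{otherwise}.\end{cases}
$$
\end{lemma}

\begin{proof}
\textbf{Step 1.} We show that $W_P$ degenerates, first by the weights $(1,2,0)$ that define $F_{\f}$ and then by a second weight, to one of the series
\begin{align*}
W_1&=(1,x,R,eu,xR\,|\,1,u,xu,R,uR),&R&=x^2+e,\\
W_2&=(1,x,e,R,xR\,|\,1,u,x,e,R),&R&=x^2+eu,\\
W_3&=(1,x,e,R,xe\,|\,1,u,x,e,\sigma x^2+eu),&R&=x^2+eu,\quad\sigma\neq0,1,\\
W_4&=(1,x,e,R,xe\,|\,1,u,x,eu,x^2),&R&=x^2+eu.
\end{align*}
On each piece, let $\nu$ pick the term of lowest degree in $x$. In the Appendix we check that the four Okounkov bodies have volume $V/6$, and we obtain this table:
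$$
\renewcommand\arraystretch{1.3}
\begin{array}{|c||c|c|c|}\hline
&\av i&\av j&\av k\\ \hline\hline
W_1&[3,24,36,16,2]&[5,32,48,24,3]&p_1\\ \hline
W_2&[3,24,36,16,2]&[5,32,48,24,3]&[3,24,48,24,3]\\ \hline
W_3&[3,24,48,16,2]&[5,32,42,24,3]&[2,16,30,24,3]\\ \hline
W_4&[3,24,48,32,4]&p_1^*&[2,16,36,24,4]\\ \hline
\end{array}
$$
Every row has $\av i+2\av j=3\Theta$, so this step will give $4VS_L(F_{\f})=3\Theta$.

Suppose first that $c_2\neq0$. The tangent hyperplane cuts out on $C_4$ the divisor $3p$ plus another point. Moving that point to $s=\infty$ makes $c_3=0$. Smoothness of $Q$ then forces $c_5\neq0$, and we rescale to get $c_2=c_5=1$. Put $x=x_1$, $e=q_1$, $eu=q_3$, $z=x^2+e$ and $N=z-eu$. For the weights $(1,2,0)$, the initial forms of $x_2,x_3,x_4$ are $z$, $xN$, $eu$. Those of $q_4,q_5,q_6$ are $-e(N+zu)$, $xeu$, $zeu$. So we obtain
\begin{equation}
\label{eq:special}
(1,x,z,eu,xN\,|\,1,u,xu,zu,N).
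\end{equation}
Let $u=u_0$ at $P$. The strict transform of the $x_1$-axis meets $\f$ at $u=0$, so $\eps'(P)=2$ if and only if $u_0=0$.
\begin{itemize}
\item If $u_0=0$, the weights $(0,0,1)$ give $W_1$.
\item If $u_0=1$, replace $u$ by $1-u$, so that $N=x^2+eu$. The weights $(1,0,2)$ give $W_2$.
\item If $u_0\neq0,1,\infty$, replace $u$ by $u_0(1-u)$ and use the weights $(1,0,2)$. The elements $u_0z-eu$ and $u_0N-(1-u_0)zu$ of \eqref{eq:special} acquire the initial forms $u_0(x^2+eu)$ and $u_0(u_0x^2+eu)$. We get $W_3$ with $\sigma=u_0$.
\item If $u_0=\infty$, replace $(e,u)$ by $(eu,1/u)$. Then \eqref{eq:special} becomes
\begin{equation}
\label{eq:infinity}
(1,x,e,z,x(e-z)\,|\,1,u,x,z,x^2+uz),\qquad z=x^2+eu.
\end{equation}
The weights $(1,0,2)$ give $W_4$.
\end{itemize}

Now suppose that $c_2=0$. We may take $c_3=1$, and smoothness gives $c_4\neq0,-1$. The coordinates $x=x_1$, $e=q_2$, $u=q_1/q_2$ cover $\f\setminus\mathrm{Sing}(\Gamma)$. For the weights $(1,2,0)$, the initial forms of $x_2,x_3,x_4$ are $R=x^2+eu$, $e$, $-c_4xe$. Those of $q_4,q_5,q_6$ are $xe$, $-e(R+c_4x^2)$, $-e^2$. These give the spaces that define $W_3$, with $\sigma=1+c_4$. They are unchanged by translations of $u$, so we get $W_3$ at every $P$.

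\smallskip\noindent\textbf{Step 2.} We bound $W(\ord_e)$ for all four series $W$ at once. Every generator has weight at most $2$ for $(1,2,0)$, except for one, which has weight $3$ and is divisible by $x$. So an element of weight $t$ has $\ord_x\geqslant(t-2n)_+$, and hence
$$
\ord_e+\ord_R\leqslant\tfrac12\big(t-(t-2n)_+\big).
$$
All four series are degenerations of \eqref{eq:special} which preserve the grading by $t$. So $\av{(t-2n)_+}$ can be computed from $W_1$, and it is at least $[\frac12,2,0,0,0]$ by the Appendix. Next, write $W=(U\,|\,U')$. Since $R\in U$, the elements divisible by $R^s$ include $R^sU^{a-s}U'^b$. Counting dimensions, we see that bases compatible with $\ord_R$ satisfy
$$
\ord_R(D)\geqslant4\int_0^a\big((a-s)H+bH'\big)^3ds=[2,16,24,8,0].
$$
Using bases compatible with both $\ord_e$ and $\ord_R$, we get
$$
W(\ord_e)\leqslant\tfrac32\Theta-[\tfrac14,1,0,0,0]-[2,16,24,8,0]=[\tfrac{17}4,27,42,24,4].
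$$
This form is small. By Lemma~\ref{lemma:degeneration}, we also get $4VS_L(E)<\theta$.

\smallskip\noindent\textbf{Step 3.} We apply Lemma~\ref{lemma:binomial}, with $\chi=x^2/e$ for $W_1$, and $\chi=x^2/eu$ for the others. The ray $(1,2,0)$ gives $\Theta$, and Step 2 gives $d_2<\theta$. We always have $d_1\leqslant\av i$ and $d_3\leqslant\av k$. For $W_2,W_3,W_4$ we also have $h_\lambda\leqslant\av k$, and the second ray $(1,0,2)$ gives $\frac13(\av i+2\av k)$.

For $W_1$, the form $\av i$ is small, and the second ray $(0,0,1)$ gives $p_1$. An element of degree $k$ in $u$ is divisible by $e^{(k-b)_+}$. So by the Appendix $h_\lambda\leqslant\av{j-(k-b)_+}=[3,24,42,24,3]$, which is small. Thus $\mu(W_1)\leqslant\max\{\theta,p_1\}$.

For $W_2$, the form $\av i$ is small, and the second ray gives at most $\Theta$ because $\av k\leqslant\av j$. Each generator satisfies $2\ord_R\geqslant\deg-1$. So every element of a piece has $\ord_R\geqslant\frac12(i+j+k-n)$, and
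$$
d_3\leqslant\av{k-\tfrac12(i+j+k-n)}=[\tfrac32,12,30,20,3].
$$
By the Appendix $\av{(k-j)_+}\geqslant b^4$, so $h_\lambda\leqslant\av{\min\{j,k\}}\leqslant[3,24,48,24,2]$. Both forms are small, so $\mu(W_2)\leqslant\theta$.

For $W_3$, both $\av i$ and $\av k$ are small, so $\mu(W_3)\leqslant\theta$.

For $W_4$, the form $\av k$ is small. If $p_1^*>\theta$, then $\av i=3\Theta-2p_1^*<\theta$, so $\mu(W_4)\leqslant\theta$. If $p_1^*\leqslant\theta$, we degenerate \eqref{eq:infinity} by the weights $(1,0,1)$ instead, and get
$$
(1,x,e,eu,xe\,|\,1,u,x,eu,x^2+eu^2).
$$
This is $W_0$ after the interchanges $e\leftrightarrow u$ and $a\leftrightarrow b$. So \eqref{eq:W0} gives $\mu(W_P)\leqslant\max\{\theta,p_1^*\}=\theta$.
\end{proof}

\begin{proof}[Proof of Technical Lemma 2]
We may assume that $a\geqslant b$. The last assertion follows from Lemma~\ref{lemma:special-bound}, since $A_X(F_{\f})=3$.

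If $P\in E'\setminus E$, the mirrors of Lemmas~\ref{lemma:non-special} and \ref{lemma:special-bound} give $\mu(W_P)\leqslant\theta$, because $p_0$ is small. If $P\in E$ and $\eps(P)\leqslant1$, the two lemmas themselves give $\mu(W_P)\leqslant\theta$, because $p_0,p_1<\theta$. In both cases the inequality is strict if $P$ lies on no special fibre.

Finally, let $\eps(P)=2$. Then $\eps'(P)=1$, and $P$ is the only point of $\Gamma$ on its fibre of $\pi$. By Lemma~\ref{lemma:special}, this fibre is not special, while the fibre of $\pi'$ through $P$ is special. So $\mu(W_P)$ is bounded both by $\max\{\theta,p_2\}$ and by $\max\{\theta,p_1^*\}$. This is enough, since
$$
\min\{p_2,p_1^*\}\leqslant\tfrac14(p_2+3p_1^*)=\tfrac14[17,112,174,88,13],
$$
and this form passes the test.
\end{proof}

\subsection*{Curves in the singular locus of $\Gamma$}

\begin{proof}[Proof of Technical Lemma 3]
We follow the treatment of horizontal curves in \cite[\S~5]{Malbon}. We may assume that $a\geqslant b$. Let $Z$ be the centre of $F$. By Lemma~\ref{lemma:special}(1), the curve $Z$ is a section of $E\to C_4$, and $E'|_E=2Z$. Hence $Z^2=2$, $H|_E\equiv4\f$ and $H'|_E\equiv Z+2\f$.

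Let $P(s)$ and $N(s)$ be the restrictions to $E$ of the positive and negative parts of $L-sE$. The Abban--Zhuang estimate (\cite[\S~3]{AZ}, see also \cite[\S~1.7]{Book}) gives $4VS_L(F)/A_X(F)\leqslant\max\{4VS_L(E),J\}$, where
$$
J=12\int_0^{\frac{2a+b}3}\Big(P(s)^2\ord_ZN(s)+\int_0^\infty\vol\big(P(s)-tZ\big)dt\Big)ds.
$$
We have $4VS_L(E)<\theta$ by Lemmas~\ref{lemma:special}(4) and \ref{lemma:special-bound}.

If $s\leqslant\frac a2$, then $P(s)=((a-2s)H+(b+s)H')|_E$ and $N(s)=0$. Otherwise $P(s)=\rho H'|_E$ with $\rho=2a+b-3s$, and $N(s)=2(2s-a)Z$. The class $P(s)-tZ$ is nef for $t\leqslant P(s)\cdot\f$, and its square is convex in $t$ and vanishes at $t=P(s)\cdot\f$. So the inner integral is at most $\frac12(P(s)\cdot\f)P(s)^2$. Thus
\begin{align*}
J&\leqslant6\int_0^{\frac a2}(b+s)^2(8a+6b-10s)\,ds+36\int_{\frac a2}^{\frac{2a+b}3}\big(4(2s-a)\rho^2+\rho^3\big)ds\\
&=\tfrac1{12}[17,136,408,352,68].
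\end{align*}
This form passes the test.
\end{proof}

\section{Proof of Main Theorem}
\label{section:proof}

\begin{proof}[Proof of the Main Theorem]
For fixed $F$, the function $L\mapsto S_L(F)$ is continuous and homogeneous. All our upper bounds come from explicit divisors which do not depend on $L$. So we may assume that $a$ and $b$ are integers.

If the centre of $F$ contains a point outside $\mathrm{Sing}(\Gamma)$, then (1) follows from Technical Lemmas 1 and 2. If the centre is a curve in $\mathrm{Sing}(\Gamma)$, it follows from Technical Lemma 3. So (1) holds for every member of the family.

To prove (2), let $P\in\mathrm{Sing}(\Gamma)$ and $p=\pi(P)$. Then $c_1=c_2=0$, and as before we may take $c_3=1$ and $c_4\neq0,-1$. The functions $x=x_1$, $e=q_1$, $u=q_2/q_1$ are local coordinates centred at $P$. Give them the weights $w=(1,2,1)$, so that $x_i$ has weight $i$. The terms $c_5q_5$ and $c_6q_6$ have weight greater than $4$. So the initial forms of the sections of $H$ and $H'$ are the corresponding sections on the blow-up $X_0$ of the smooth quadric
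$$
Q_0=\{q_3+c_4q_4=0\}
$$
along $C_4$. The coordinates $(x,e,u)$ identify $\C^3$ with an open subset of $X_0$. The products of these sections form a series $W$, since they define a birational morphism of $X_0$ onto its image. Thus $W_P$ degenerates to $W$.

The sections of $H$ have weights $0,1,2,3,4$, and so do those of $H'$. The involution of $\P^4$ that reverses the homogeneous coordinates acts on $X_0$, and it exchanges the pieces of $W$ of weights $t$ and $4n-t$. Hence $S_L(v_w)=2n$ on $X$. As $A_X(v_w)=4$, we get $\delta_P(X;L)\leqslant\frac2n$. By Lemma~\ref{lemma:special}, the point $P$ lies on special fibres in both $E$ and $E'$, so also $\delta_P(X;L)\leqslant\gamma(L)$.

For the opposite inequality, let $D$ be a basis divisor of $W$, and let $q\in\C^3\setminus\{0\}$. The number $\mu_q(D)$ is constant along the $\C^*$-orbit of $q$. So it is computed by a divisor over $X_0$ whose centre contains this orbit, and in particular is not a point. Part (1) for $X_0$, together with \eqref{eq:BJ}, gives $\mu_q(D)\leqslant(1+o(1))\theta$ uniformly in $q$ and $D$. By Lemmas~\ref{lemma:degeneration} and \ref{lemma:cone}, we get $\mu(W_P)\leqslant\max\{2nV,\theta\}$, which proves (2).

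The formula for $\delta(X;L)$ follows from (1), (2) and Lemma~\ref{lemma:special}(4).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:anticanonical}]
We have $\gamma(-K_X)=\frac{336}{305}$, so the Main Theorem gives $\delta(X)$. If $Q$ is GIT-stable, then $\Gamma$ is smooth, and each of $E$ and $E'$ contains four special fibres. The threshold is attained along each of them, by part (1) and its mirror. It is attained nowhere else, by Technical Lemmas 1 and 2.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:cscK}]
We may assume that $L=rH+H'$ with $1\leqslant r\leqslant\frac{12}{11}$. By Zhang's criterion \cite[Theorem 2.4]{Zhang}, the metric exists if $K_X+\delta(X;L)L$ is ample and
$$
\delta(X;L)>3\,\frac{-K_X\cdot L^2}{L^3}-2\sup\{s\mid-K_X-sL\text{ is ample}\}.
$$
The right hand side equals
$$
\frac6{r+1}-\frac2r+\frac{3(r-1)^2}{r^3+6r^2+6r+1}\leqslant\frac{143}{138}+\frac3{1694}<\frac{26}{25}.
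$$
The inequality $\gamma(L)>\frac{26}{25}$ is equivalent to $338r^4+1688r^3-168r^2-1936r-392<0$. This polynomial has only one positive root, and it is negative at $r=0$ and at $r=\frac{12}{11}$. So $\delta(X;L)>\frac{26}{25}$, and both conditions hold.
\end{proof}

\section*{Appendix}

Here we evaluate the integrals used in Lemmas~\ref{lemma:non-special} and \ref{lemma:special-bound}.

\subsection*{The functions \eqref{eq:fibre}}
For fixed $t$, the pairs $(i,l)$ fill a polygon of area $B=bd+\frac12d^2-r^2$. The integrals of $i$, $j$, $\rho$ and $l$ over this polygon are, respectively,
$$
\frac{bd^2}2+\frac{d^3}6-\frac{r^3}3,\quad \frac{bd^2}2+\frac{d^3}3-dr^2+\frac{r^3}3,\quad\frac{(b+d)r^2}2-\frac{5r^3}6,\quad\frac{(b+d)^3-b^3}6-(b+d)r^2+r^3.
$$
On the interval $0\leqslant t\leqslant n+a$ we have, for $h\geqslant1$,
$$
\int d^h\,dt=\frac{2n^{h+1}-b^{h+1}}{h+1},\qquad\int r^h\,dt=ab^h+\frac{b^{h+1}}{h+1},\qquad\int r^2d\;dt=\frac{a^2b^2}2+\frac{4ab^3}3+\frac{b^4}4.
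$$
This gives $6\int B\,dt=V$, $\av i=\av l=p_0$, $\av j=[4,24,36,16,2]$ and $\av\rho=[0,0,6,8,2]$. Hence \eqref{eq:fibre-moments} holds. Also $\kappa=24\int_n^{n+a}(t-n)B\,dt=[1,8,6,0,0]$.

\medskip
Let $\Delta_h$ be the Okounkov body of $W_h=(U\,|\,U')$. It contains the Minkowski sum $a\,\mathrm{conv}\,\nu(U)+b\,\mathrm{conv}\,\nu(U')$. Each inclusion of a polytope in such a sum below is checked on its vertices.

\subsection*{The series $W_1$}
The leading monomials are $(1,x,e,eu,xe\,|\,1,u,xu,e,eu)$. The Minkowski sum contains the polytope
$$
0\leqslant i,j\leqslant n,\qquad i+j\leqslant n+a,\qquad(i-a)_+\leqslant k\leqslant\min\{b+j,n\}-(i+j-n)_+.
$$
For $0\leqslant k\leqslant b$, its slice is the rectangle $[0,a+k]\times[0,n]$, with a right isosceles triangle of leg $k$ removed from the upper right corner. For $b\leqslant k\leqslant n$, its slice is the square $[0,n+b-k]\times[k-b,n]$, with such a triangle of leg $b$ removed. The volume is $V/6$, so this polytope is $\Delta_1$. Integration gives the first row of the table, and
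$$
\av{(k-b)_+}=[2,8,6,0,0],\qquad\av{(i-a)_+}=[0,0,0,8,2],\qquad\av{(i+j-n)_+}=[1,8,6,0,0].
$$

Consider the triangle in the $(i,j)$-plane with vertices $(0,n)$, $(a,n)$, $(a,n-\frac a2)$, whose area is $a^2/4$. At these vertices the function $t-2n=i+2j-2n$ equals $0,a,0$, and the height of $\Delta_1$ is at least $n,b,b$. Since the height is concave, we obtain
$$
\av{(t-2n)_+}\geqslant24\cdot\frac{a^2}{48}\big(ab+a(n+2b)\big)=[\tfrac12,2,0,0,0].
$$

\subsection*{The series $W_2$}
The leading monomials are $(1,x,e,eu,xeu\,|\,1,u,x,e,eu)$. The Minkowski sum contains the polytope given, over the same range of $(i,j)$, by
$$
(i+j-n)_+\leqslant k\leqslant\min\{b+j,n\}-(i-a)_+.
$$
This is the image of $\Delta_1$ under the volume-preserving map $k\mapsto k-(i-a)_++(i+j-n)_+$. So it equals $\Delta_2$, and the second row follows. It contains the simplex with vertices $(0,0,0)$, $(b,0,0)$, $(0,0,b)$, $(0,b,b)$, which contributes $b^4$ to $\av{(k-j)_+}$.

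\subsection*{The series $W_3$}
The leading monomials are $(1,x,e,eu,xe\,|\,1,u,x,e,eu)$. The Minkowski sum contains
$$
\Sigma(a,b)=\big\{i,k\geqslant0,\ \ i+k\leqslant n,\ \ (k-b)_+\leqslant j\leqslant n-(i-a)_+\big\}.
$$
We have $6\vol\Sigma(a,b)=V-3abn$, and the contributions of this polytope to $\av i,\av j,\av k$ are
$$
[3,16,24,12,2],\qquad[5,24,36,20,3],\qquad[2,12,24,16,3].
$$
Since $\sigma\neq1$, the space $UU'$ also contains $x^3$. So, for $0\leqslant s\leqslant\min\{a,b\}$, the body $\Delta_3$ contains the hexagon
$$
(3s,0,0)+\big(\Sigma(a-s,b-s)\cap\{i+k=n-2s\}\big).
$$
This hexagon lies in the plane $i+k=n+s$. In the coordinates $(j,k)$, its area is $\frac12\big((a-s)^2+4(a-s)(b-s)+(b-s)^2\big)$. The union of the hexagons has volume $abn/2$, which is exactly the missing volume. Its contributions are
$$
[0,8,24,4,0],\qquad[0,8,6,4,0],\qquad[0,4,6,8,0].
$$
Adding the two sets of contributions gives the third row.

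\subsection*{The series $W_4$}
After the interchanges $e\leftrightarrow u$ and $a\leftrightarrow b$, the leading monomials become $(1,x,e,eu,x^2\,|\,1,u,x,xu,eu)$. Their products include the monomials \eqref{eq:fibre} with $T=x^2$ and $g=u$. So $\vol(\Delta_4)=V/6$, and \eqref{eq:fibre-moments} gives
$$
\av i=(p_0+2\kappa)^*,\qquad\av j=p_1^*,\qquad\av k=[4,24,36,16,2]^*,
$$
which is the fourth row.

\end{document}
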